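\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{review}[thm]{Standard facts}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Nb}{\overline{N}_G}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QG}{\mathcal{Q}_{G,p}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\Large\bf A direct proof of the idempotent formula}\vspace{.2cm}
\centerline{\Large\bf for the $p$-permutation ring}\vspace{.6cm}

\begin{footnotesize}
\noindent{\bf Abstract~:} We give a short proof of the formula of Bouc and Th\'evenaz for the primitive idempotents of the $p$-permutation algebra of a finite group. The formula is checked by evaluating each species on it, with no auxiliary ring and no reduction to subgroups. The same computation replaces the classification of indecomposable $p$-permutation modules in the proof that the species are a basis of the dual of this algebra.\medskip\par
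\noindent{\bf AMS Subject Classification~:} 19A22, 20C20.\par
\noindent{\bf Key words~:} trivial source ring, species, idempotent, M\"obius function.
\end{footnotesize}

\section{Introduction}

Consider the ring $pp_k(G)$ of $p$-permutation modules of a finite group $G$, over a sufficiently large field $k$ of characteristic $p$. Extending scalars to a sufficiently large field $K$ of characteristic $0$ turns it into a product of copies of $K$. Bouc and Th\'evenaz (\cite{BT}, Theorem 4.12) expressed the corresponding primitive idempotents as linear combinations of monomial modules. Their proof determines how the idempotents restrict and induce, reduces to groups which are cyclic modulo $p$, and handles these groups with the formula of Gluck \cite{Gl} and Yoshida \cite{Yo} for the Burnside algebra.

The purpose of this note is to show that all these steps can be omitted. We apply a species to the proposed expression and exchange the sums. Each term is then the product of a sum of characters of a cyclic group and a sum of values of the M\"obius function, and we are left with counting the elements of a stabilizer. The whole argument consists of Lemma~\ref{monomial} and the proof of Theorem~\ref{main}. The classical fact that species separate elements underlies the very definition of the idempotents, but we include a proof of it too (Proposition~\ref{separation}). Thus we need neither vertices, nor the classification of $p$-permutation modules, nor the number of simple modules.

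The ingredients have earlier sources. Proposition~\ref{separation} goes back to Conlon (\cite{Co}, see also \cite{Be}, Section 5.5), and the lifting by relative traces in its proof is the method of Brou\'e \cite{Br}. The formula of Lemma~\ref{monomial} appears in the proof of Theorem 4.1 of Barker's paper \cite{Ba2}, which expands the idempotents in a different basis. Checking an idempotent formula on species is the familiar method for Burnside algebras. Boltje \cite{Bo} also gave idempotent formulae, for the trivial source ring and for monomial Burnside rings; we know this preprint only through the account in \cite{Ba2}. For monomial Burnside rings, see also \cite{Ba1} and \cite{BY}. The closest computation that we know of is Lemma 2.1 of Garc\'ia \cite{Ga}, following M\"uller, where orthogonality of characters gives the top idempotents of such a ring from the top idempotent of the Burnside algebra. One could deduce Theorem~\ref{main} by linearizing the formulae for those rings, but matching the species already requires Lemma~\ref{monomial}, and once this lemma is available the detour is unnecessary.

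\section{$p$-permutation modules and species}

\begin{nota}\label{notation}\
\begin{itemize}
\item We write $n$ for the $p'$-part of the exponent of the finite group $G$. The fields $k$ and $K$, of characteristic $p$ and $0$ respectively, both contain a primitive $n$-th root of unity (see Remark~\ref{fields} for smaller fields). Modules are finite dimensional.
\item We fix an isomorphism $\theta$ from the group of $n$-th roots of unity of $k$ to that of $K$. The Brauer character of a module sends a $p'$-element to the sum of the images under $\theta$ of its eigenvalues. If $\psi$ is a homomorphism from a subquotient of $G$ to $k^\times$, we put $\tilde\psi=\theta\circ\psi$.
\item We put $x^g=g^{-1}xg$ and $\Nb(P)=N_G(P)/P$. The set $\QG$ consists of the pairs $(P,s)$ formed by a $p$-subgroup $P\leq G$ and a $p'$-element $s\in\Nb(P)$, and $[\QG]$ contains one pair from each $G$-conjugacy class.
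\item For $(P,s)\in\QG$, the subgroup $\gen{Ps}$ of $N_G(P)$ is defined by $\gen{Ps}/P=\gen{s}$. Its unique Sylow $p$-subgroup is $P$. The stabilizer of $(P,s)$ in $G$ is the preimage of $C_{\Nb(P)}(s)$ in $N_G(P)$, so it has order $|P||C_{\Nb(P)}(s)|$.
\end{itemize}
\end{nota}

\begin{review}\label{facts}
A $kG$-module is a {\em $p$-permutation module} if each $p$-subgroup of $G$ stabilizes some basis of it. This property passes to direct sums, tensor products and direct summands (see \cite{Br}). The Grothendieck ring $pp_k(G)$ of these modules, with respect to direct sums, has the indecomposable ones as a $\Z$-basis, by the Krull--Schmidt theorem.

For a $p$-subgroup $P$, the {\em Brauer quotient}
\[M[P]=M^P\Big/\sum_{Q<P}\tr_Q^P(M^Q),\qquad\text{where}\quad \tr_Q^P(m)=\sum_{xQ\in P/Q}xm,\]
is a functor from $kG$-modules to $k\Nb(P)$-modules. Let $X$ be a $P$-stable basis of $M$. The orbit sums form a basis of $M^P$, and the sums of the orbits of length greater than $1$ span the subspace which is factored out. Hence
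\begin{equation}\label{basis}
\text{the set $X^P$ of fixed points maps to a basis of $M[P]$.}\tag{$*$}
\end{equation}

We also use three textbook properties of projective modules for the group $\Gamma=\Nb(P)$ (see \cite{Be}, Section 3.6 for the first two, and Section 5.3 for the third).
\begin{itemize}
\item[(a)] A $k\Gamma$-module which is free over a Sylow $p$-subgroup is projective.
\item[(b)] (Higman) A $k\Gamma$-homomorphism with projective domain has the form $\sum_{g\in\Gamma}gf_0g^{-1}$, for some $k$-linear map $f_0$.
\item[(c)] (Brauer) The Brauer characters of the indecomposable projective $k\Gamma$-modules, taken up to isomorphism, are linearly independent over $K$.
\end{itemize}
\end{review}

\begin{nota}
For $(P,s)\in\QG$ and a $p$-permutation $kG$-module $M$, let $\tau_{P,s}(M)$ be the Brauer character of $M[P]$ evaluated at $s$. It depends only on the conjugacy class of $(P,s)$. Since $(X\times Y)^P=X^P\times Y^P$, property \eqref{basis} shows that the natural map $M[P]\otimes_k N[P]\to(M\otimes_k N)[P]$ is an isomorphism for $p$-permutation modules $M$ and $N$. So $\tau_{P,s}$ is multiplicative, and these {\em species} define a homomorphism of $K$-algebras
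\[T=(\tau_{P,s}):K\otimes_\Z pp_k(G)\longrightarrow\prod_{(P,s)\in[\QG]}K.\]
\end{nota}

\begin{prop}\label{separation}
The map $T$ is injective.
\end{prop}

\begin{proof}
Suppose that $T$ kills a nonempty sum $\sum_ic_iM_i$, where $c_i\in K^\times$ and the $M_i$ are pairwise non-isomorphic indecomposable $p$-permutation modules. Choose a $p$-subgroup $P$ which is maximal such that some $M_i[P]$ is nonzero. Let $S$ be a Sylow $p$-subgroup of $N_G(P)$, and let $X_i$ be an $S$-stable basis of $M_i$. By \eqref{basis} and the maximality of $P$, the group $S/P$ acts freely on each $X_i^P$. So every $M_i[P]$ is projective, by (a).

The Brauer character of $\sum_ic_iM_i[P]$ is zero. By (c), there are therefore indices $i\neq j$ such that $M_i[P]$ and $M_j[P]$ have a common nonzero summand. This gives $k\Nb(P)$-homomorphisms $f:M_i[P]\to M_j[P]$ and $f':M_j[P]\to M_i[P]$ such that $f'f$ is a nonzero idempotent.

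Write $f=\sum_{g\in\Nb(P)}gf_0g^{-1}$ by (b), and view $f_0$ as a map $kX_i^P\to kX_j^P$. Extend it by zero on the rest of $X_i$ to a $kP$-homomorphism $h_0:M_i\to M_j$. Then $h=\sum_{gP\in G/P}gh_0g^{-1}$ is a $kG$-homomorphism. For $m\in M_i^P$ and $x\in P$, the element $x$ sends the term of $h(m)$ indexed by $gP$ to the term indexed by $xgP$. Hence each $P$-orbit of length greater than $1$ on $G/P$ contributes a trace from a proper subgroup of $P$. The remaining cosets are those in $\Nb(P)$, so $h$ induces $f$ on Brauer quotients.

Likewise $f'$ is induced by a $kG$-homomorphism $h':M_j\to M_i$. As $f'f$ is not nilpotent, neither is $h'h$. By Fitting's lemma, $h'h$ is an automorphism of $M_i$. Thus $M_i$ is isomorphic to a summand of $M_j$, a contradiction.
\end{proof}

\section{Monomial modules}

For $L\leq G$ and $\psi\in\Hom(L,k^\times)$, let $k_\psi$ be the one-dimensional $kL$-module given by $\psi$.

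\begin{lem}\label{monomial}
The module $\Ind_L^Gk_\psi$ is a $p$-permutation module. If $(Q,t)\in\QG$ and $t=uQ$, then
\[|L|\;\tau_{Q,t}(\Ind_L^Gk_\psi)=\sum_{\substack{g\in G\\ \gen{Qt}^g\leq L}}\tilde\psi(u^g).\]
\end{lem}

\begin{proof}
The module $M=\Ind_L^Gk_\psi$ is the direct sum of the lines $g\otimes k_\psi$, for $gL\in G/L$, and $G$ permutes these lines. A $p$-element which stabilizes a line acts trivially on it. So for any $p$-subgroup $Q$, there is a $Q$-stable basis of $M$ with one vector in each line. This proves the first assertion, and \eqref{basis} identifies the $k\Nb(Q)$-module $M[Q]$ with the sum of the lines for which $Q^g\leq L$.

The element $t$ permutes these last lines, in cycles of length prime to $p$. On the span of a cycle of length $d>1$, its characteristic polynomial has the form $z^d-c$. The eigenvalues are then the products of one of them by all the $d$-th roots of unity, so their images under $\theta$ add up to zero. The line $g\otimes k_\psi$ is a cycle of length $1$ exactly when $\gen{Qt}^g\leq L$, and then $t$ acts on it by $\psi(u^g)$. As each line corresponds to $|L|$ elements $g$, the formula follows.
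\end{proof}

\section{Idempotents}

\begin{nota}
Let $(P,s)\in\QG$, let $|s|$ be the order of $s$, and put $\widehat{\gen{s}}=\Hom(\gen{s},k^\times)$. For $\varphi\in\widehat{\gen{s}}$ and $L\leq\gen{Ps}$, put
\[k_{L,\varphi}^{\gen{Ps}}=\Res_L^{\gen{Ps}}\Inf_{\gen{s}}^{\gen{Ps}}k_\varphi.\]
This is the module $k$ on which $x\in L$ acts by $\varphi(xP)$. The M\"obius function $\mu$ of the poset of subgroups of $G$ is defined by the condition that, for $J\leq H$, the sum $\sum_{J\leq L\leq H}\mu(L,H)$ is $1$ if $J=H$, and $0$ otherwise.
\end{nota}

\begin{thm}[Bouc--Th\'evenaz]\label{main}
For $(P,s)\in\QG$, the element
\[F_{P,s}^G=\frac{1}{|P||s||C_{\Nb(P)}(s)|}\sum_{\substack{\varphi\in\widehat{\gen{s}}\\ L\leq\gen{Ps}\\ PL=\gen{Ps}}}\tilde\varphi(s^{-1})\,|L|\,\mu(L,\gen{Ps})\,\Ind_L^Gk_{L,\varphi}^{\gen{Ps}}\]
satisfies $\tau_{Q,t}(F_{P,s}^G)=1$ if $(Q,t)$ is $G$-conjugate to $(P,s)$, and $\tau_{Q,t}(F_{P,s}^G)=0$ otherwise. The map $T$ is an isomorphism, and the elements $F_{P,s}^G$, for $(P,s)\in[\QG]$, are the primitive idempotents of $K\otimes_\Z pp_k(G)$.
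\end{thm}

\begin{proof}
Let $Y$ be the sum in the statement, without the scalar in front of it. Let $(Q,t)\in\QG$, write $t=uQ$, and put $H=\gen{Ps}$ and $J=\gen{Qt}$. Applying Lemma~\ref{monomial} to each term of $Y$ and exchanging the sums, we get
\[\tau_{Q,t}(Y)=\sum_{\substack{g\in G\\ J^g\leq H}}\Bigg(\sum_{\varphi\in\widehat{\gen{s}}}\tilde\varphi(s^{-1})\,\tilde\varphi(u^gP)\Bigg)\Bigg(\sum_{\substack{J^g\leq L\leq H\\ PL=H}}\mu(L,H)\Bigg).\]
By orthogonality of the characters of $\gen{s}$, the first factor is $|s|$ if $u^gP=s$, and $0$ otherwise. When $u^gP=s$, we have $PJ^g=H$, so the condition $PL=H$ holds automatically. The second factor is then $1$ if $J^g=H$, and $0$ otherwise.

Since $Q$ and $P$ are the unique Sylow $p$-subgroups of $J$ and $H$, the two conditions $J^g=H$ and $u^gP=s$ together say exactly that $(Q,t)^g=(P,s)$. Therefore
\[\tau_{Q,t}(Y)=|s|\cdot\big|\{g\in G\mid (Q,t)^g=(P,s)\}\big|.\]
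This is $|s||P||C_{\Nb(P)}(s)|$ if the two pairs are conjugate, and $0$ otherwise, which proves the first assertion.

So $T$ maps the elements $F_{P,s}^G$ to the primitive idempotents of $\prod_{[\QG]}K$. In particular $T$ is surjective. By Proposition~\ref{separation} it is an isomorphism of algebras, and the theorem follows.
\end{proof}

\begin{rem}\label{fields}
The standing hypotheses of \cite{BT} are that $k$ splits the groups $\Nb(P)$ and that $K$ contains the values of their Brauer characters. This case is covered as well. The proof of Proposition~\ref{separation} is unchanged. The formula for a given pair $(P,s)$ involves all $|s|$ linear characters of $\gen{s}$, so it presupposes a primitive $|s|$-th root of unity in $k$ and in $K$. Our computation of $T(F_{P,s}^G)$ needs nothing more, eigenvalues and their lifts being taken in extension fields as usual. If such a root is missing, the formula has to be read after adjoining it. This causes no ambiguity, because extension of scalars commutes with every $\tau_{Q,t}$, and so preserves the idempotent attached to $(P,s)$.
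\end{rem}

\end{document}
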